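\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathrm{CC}}
\newcommand{\acc}{\underline{\mathrm{CC}}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Products of Number On the Forehead Problems\\ Without the Laser Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alman and B{\l}asiok proved that three players in the Number On the Forehead model can decide the product of any three $n$-bit permutation problems with $(1+o(1))n$ bits of deterministic communication. Their proof uses the Laser method, Strassen's bound on the zeroing out subrank of matrix multiplication, and a random covering argument.

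We give a self-contained proof in half a page. One player writes down a sum of three vectors and a squared distance, and correctness follows from the parallelogram law. The protocol is explicit, uses at most $n+7\sqrt n+6$ bits, and works even when two of the three problems are arbitrary. The same computation also proves the facts about matrix multiplication on which the original proof relied, and it extends to any number of players.
\end{abstract}

\section{Introduction}

In the number on the forehead (NOF) model of Chandra, Furst and Lipton~\cite{CFL83}, several players evaluate a function together, and each of its arguments is hidden from exactly one of them. Since their views overlap so much, they can sometimes get by with very little communication. The classic example is that three players can test whether $x+y+z=0$ in $\bZ_N$ with $O(\sqrt{\log N})$ bits~\cite{CFL83}, by way of Behrend's progression-free sets~\cite{B46}.

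This example is a \emph{permutation problem}: any two of the inputs extend to an accepting triple in exactly one way. In other words, the accepting triples form a Latin square. Such problems were studied systematically by Linial, Pitassi and Shraibman~\cite{LPS19}. With shared randomness they can all be solved with constant communication, but their deterministic complexity is poorly understood. This is so even for the problem of checking many instances of one fixed problem at once, which in the case of a group $G$ amounts to asking for the largest corner-free sets over powers of $G$~\cite{CFTZ22}.

Alman and B{\l}asiok~\cite{AB23} found an upper bound that needs no algebraic structure. Write $I\otimes J\otimes K$ for the problem of deciding whether given instances of $I$, $J$ and $K$ are all accepting. Write $\cc$ for deterministic communication complexity, and $\acc$ for the limiting cost per instance.

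\begin{theorem}[{\cite[Section 3.5 of the arXiv version]{AB23}}]
\label{thm:ab}
If $I,J,K$ are NOF permutation problems with $n$-bit inputs, then
\[
\cc(I\otimes J\otimes K)\le(1+o(1))\,n .
\]
Consequently, every such problem $P$ has $\acc(P)\le(1+o(1))\,n/3$.
\end{theorem}

Their proof translates protocols into colorings of tensors. Following the Laser method, it splits the tensor of the product into blocks whose outer structure is matrix multiplication. It then colors the outer structure by quoting Strassen's theorem that this tensor has a large independent set~\cite{S87}, and covering the tensor with random images of that set.

\subsection{Our contributions}

We prove Theorem~\ref{thm:ab} by writing down a protocol. The proof uses no tensors, colorings or probability, and it quotes no earlier result.

\paragraph{A Protocol with One Message}
Each player is put in charge of one instance, and so is missing one value. The first player guesses hers, and announces the sum of her guess and the other two missing values. The other players subtract what they see to get guesses of their own. Now \emph{all three guesses are wrong by the same vector}, and a single squared distance is enough to test whether this vector is zero. The complete proof is in Section~\ref{sec:main}.

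The ingredients have appeared separately. Letting one player guess her input and the others verify it goes back to~\cite{CFL83}. Merging messages for different instances into one sum is the `multiplexing' of Aharoni and Kushilevitz~\cite{AK14}. The distance test is Alon and Shraibman's version~\cite{AS20} of Behrend's sphere argument; see also~\cite[Protocol 1]{LS21}. Singling out a different forehead in each instance corresponds to the choice of blocks in~\cite{AB23}. Our contribution is the observation that multiplexing a \emph{guess} produces exactly the input that the distance test needs, whatever the three problems are, and that this replaces the entire tensor argument.

\paragraph{Weaker Hypotheses and More Players}
Only the first player has to guess, so $J$ and $K$ may be arbitrary problems. In this generality the leading term $n$ is optimal (Section~\ref{sec:lower}). With $k$ players, the same protocol handles $k$ instances for the price of one (Section~\ref{sec:k}).

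\paragraph{Coloring Matrix Multiplication}
The first player's message is itself an explicit coloring of the matrix multiplication tensor. Strassen's bound, which was the starting point of the original proof, therefore becomes a by-product (Section~\ref{sec:compare}).

\section{Communication Preliminaries}

Let $n\ge1$ and $\Sigma=\{0,1\}^n$. A \emph{NOF problem with $n$-bit inputs} is a set $I\subset\Sigma^3$ of accepting triples. On input $(x,y,z)$, Alice sees $(y,z)$, Bob sees $(x,z)$, and Charlie sees $(x,y)$.

\paragraph{Communication Complexity Model}
As in~\cite{AB23}, the players take turns writing bits on a public blackboard, and each then accepts or rejects based on the board and on the inputs they see. The protocol solves $I$ if the inputs accepted by all three players are exactly those in $I$. We write $\cc(I)$ for the least worst-case number of bits written by such a protocol. (Putting the verdicts on the board would cost at most one more bit per player.)

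\paragraph{Asymptotic communication complexity}
In the product $I_1\otimes\dots\otimes I_t$, the input consists of $t$ triples $(x_i,y_i,z_i)$. Alice sees everything but the $x_i$, Bob everything but the $y_i$, and Charlie everything but the $z_i$. The input is accepting if $(x_i,y_i,z_i)\in I_i$ for every $i$. We set
\[
\acc(P):=\lim_{t\to\infty}\frac{\cc(P^{\otimes t})}{t}.
\]
The limit exists because $\cc(P^{\otimes t})$ is subadditive in $t$.

\begin{definition}[Permutation problem]
A problem $I\subset\Sigma^3$ is a \emph{permutation problem} if, whenever two of the three coordinates are fixed, exactly one value of the remaining coordinate gives a triple in $I$.
\end{definition}

Applying the definition to each instance separately shows that a product of permutation problems is a permutation problem.

\section{Protocols for products of NOF problems}

\subsection{A sum and a distance give a protocol for all NOF permutation problems}
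\label{sec:main}

We prove the following stronger form of Theorem~\ref{thm:ab}.

\begin{theorem}
\label{thm:main}
Let $I,J,K$ be NOF problems with $n$-bit inputs. Suppose that for each $(y,z)$ there is exactly one $x$ with $(x,y,z)\in I$. Then
\[
\cc(I\otimes J\otimes K)\le n+7\sqrt n+6 .
\]
\end{theorem}

\begin{proof}
Let $m=\lceil\sqrt n\rceil$. Pad each $n$-bit string with zeros and cut it into $m$ blocks of $m$ bits. This identifies $\Sigma$ with a subset of $\{0,\dots,2^m-1\}^m$. All arithmetic below is in $\bZ^m$, and $\|\cdot\|$ is the Euclidean norm.

\smallskip\noindent\emph{Protocol.}
Name the three instances
\[
(a,y_1,z_1),\qquad (x_2,b,z_2),\qquad (x_3,y_3,c).
\]
Among $a,b,c$, Alice misses only $a$, Bob only $b$, and Charlie only $c$.
\begin{enumerate}
\item Alice finds the $a'$ with $(a',y_1,z_1)\in I$. She writes
\[
s=a'+b+c\qquad\text{and}\qquad r=\|a'-b\|^2,
\]
and accepts.
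\item Bob sets $b'=s-a-c$. He accepts if and only if $(x_2,b',z_2)\in J$ and $\|a-b'\|^2=r$.
\item Charlie sets $c'=s-a-b$. He accepts if and only if $(x_3,y_3,c')\in K$ and $\|a-b\|^2=r$.
\end{enumerate}
(If $b'$ or $c'$ lies outside $\Sigma$, the corresponding membership test fails.)

\smallskip\noindent\emph{Correctness.}
Let $d=a'-a$, so that $b'=b+d$ and $c'=c+d$. If all three instances are accepting, then $a'=a$ by uniqueness, so $d=0$ and every test passes.

Conversely, suppose every test passes, and let $v=a-b$. Then $\|v+d\|^2=\|v-d\|^2=\|v\|^2=r$, and so
\begin{equation}
\label{eq:par}
2\|d\|^2=\|v+d\|^2+\|v-d\|^2-2\|v\|^2=0 .
\end{equation}
Hence $(a',b',c')=(a,b,c)$, and the three triples which the players found to be in $I$, $J$ and $K$ are the actual instances.

\smallskip\noindent\emph{Cost.}
Each of the $m$ entries of $s$ fits in $m+2$ bits, and $r<m4^m<2^{3m}$ fits in $3m$ bits. Since $m<\sqrt n+1$, the total is $m^2+5m<n+7\sqrt n+6$.
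\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
The first claim is a special case of Theorem~\ref{thm:main}. For the second, given $t$ instances of $P$, let $\ell=\lceil t/3\rceil$ and add $3\ell-t$ fixed accepting instances. Theorem~\ref{thm:main} with $I=J=K=P^{\otimes\ell}$ gives\footnote{The introduction of~\cite{AB23} informally quotes this error term as $O(n)$. The theorem proved there gives $O(n)+o(tn)$. Our error term is $O(n)$ when $t=O(n)$; we do not claim this for larger $t$.}
\[
\cc(P^{\otimes t})\le \ell n+7\sqrt{\ell n}+6=\frac{tn}{3}+O\bigl(n+\sqrt{tn}\bigr).
\]
Dividing by $t$ and letting $t\to\infty$, we get $\acc(P)\le n/3$ for every $n$.
\end{proof}

This completes the proof of the main theorem. The remaining subsections are not needed for it.

\subsection{Comparison with the proof by the Laser method}
\label{sec:compare}

The proof in~\cite{AB23} rests on two facts about the matrix multiplication tensor
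\[
\langle N,N,N\rangle=\sum_{a,b,c\in[N]}X_{a,b}\,Y_{b,c}\,Z_{c,a}.
\]
Call a set $S$ of its terms \emph{independent} if no two terms of $S$ share a variable, and setting to zero all variables that do not occur in $S$ leaves only the terms of $S$. The zeroing out subrank $Q_{zo}$ is the largest size of an independent set. The chromatic number $\chi$ is the least number of independent sets that partition the terms.

The first fact, $Q_{zo}\ge N^{2-o(1)}$, is quoted there from~\cite{S87}. (A second derivation is also given there, which quotes the protocol of~\cite{CFL83} instead.) The second fact, $\chi\le N^{1+o(1)}$, is deduced from the first by the probabilistic method. Both can be read off from Alice's message. The resulting construction is a form of the one of Ruzsa and Szemer\'edi~\cite{RS78}; compare~\cite{AS20}.

\begin{proposition}
For $N\ge2$,
\[
\chi(\langle N,N,N\rangle)\le N\cdot2^{O(\sqrt{\log N})}
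\qquad\text{and}\qquad
Q_{zo}(\langle N,N,N\rangle)\ge N^2/2^{O(\sqrt{\log N})}.
\]
\end{proposition}

\begin{proof}
Let $n=\lceil\log_2N\rceil$, and view the elements of $[N]$ as $n$-bit strings, and hence as vectors. Give the term $(a,b,c)$ the color $(a+b+c,\ \|a-b\|^2)$. This uses at most $2^{n+7\sqrt n+6}$ colors.

Let $S$ be a color class. Two terms of $S$ that share a variable agree in two coordinates and have the same sum, so they are equal. If all three variables of a term $(a,b,c)$ occur in $S$, then $S$ contains terms $(a',b,c)$, $(a,b',c)$ and $(a,b,c')$. Their sums agree, so $a'-a=b'-b=c'-c=:d$. Their squared distances agree, so $d=0$ by~\eqref{eq:par}, and $(a,b,c)\in S$. Thus every color class is independent, which bounds $\chi$. Since there are $N^3$ terms, the largest class gives the bound on $Q_{zo}$.
\end{proof}

The other steps of the original proof are the block decomposition, the lemmas on inner and outer structures and their Kronecker products, and the conversion of a coloring into a protocol. In our protocol, their role is played by the remark that a player who knows all of an instance can check it.

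\subsection{Lower bounding the communication complexity when one factor is arbitrary}
\label{sec:lower}

A standard counting argument shows that the leading term in Theorem~\ref{thm:main} cannot be improved. It does not decide whether $n$ is optimal when all three factors are permutation problems.

\begin{proposition}
For each $n\ge3$ there is a NOF problem $J$ with $n$-bit inputs such that $\cc(I\otimes J\otimes K)>n-3$ for all nonempty $I$ and $K$.
\end{proposition}

\begin{proof}
Fixing accepting instances of $I$ and $K$ shows that $\cc(I\otimes J\otimes K)\ge\cc(J)$. Let $N=2^n$. A protocol that writes at most $n-3$ bits has fewer than $N/4$ transcripts. The inputs which produce a given transcript and are accepted form a set
\[
\{(x,y,z):(y,z)\in A,\ (x,z)\in B,\ (x,y)\in C\}
\]
for some $A,B,C\subset\Sigma^2$, and such a set is described by $3N^2$ bits. So at most $2^{3N^3/4}$ of the $2^{N^3}$ problems $J$ have $\cc(J)\le n-3$.
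\end{proof}

\subsection{Generalization to more players}
\label{sec:k}

A $k$-player problem is a subset of $\Sigma^k$, where player $i$ sees every coordinate but the $i$th. Products are defined as before. In a permutation problem, any $k-1$ coordinates have exactly one accepting completion.

\begin{theorem}
Let $k\ge3$, and let $I_1,\dots,I_k$ be $k$-player NOF problems with $n$-bit inputs, where $I_1$ is a permutation problem. Then
\[
\cc(I_1\otimes\dots\otimes I_k)\le n+O(\sqrt n\log k).
\]
In particular, every $k$-player permutation problem $P$ with $n$-bit inputs has $\acc(P)\le n/k$.
\end{theorem}

\begin{proof}
Encode strings as vectors as before, and let $a_i$ be the value on the forehead of player $i$ in instance $i$. Player 1 finds the value $a_1'$ that makes instance 1 accepting, writes $s=a_1'+a_2+\dots+a_k$ and $r=\|a_1'-a_2\|^2$, and accepts. This takes at most $m(m+\lceil\log_2k\rceil)+3m$ bits. Each player $i\ge2$ sets $a_i'=s-\sum_{j\ne i}a_j$ and checks instance $i$ with $a_i'$ in place of $a_i$. In addition, player 2 checks that $\|a_1-a_2'\|^2=r$, and player 3 checks that $\|a_1-a_2\|^2=r$.

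With $d=a_1'-a_1$, we have $a_i'=a_i+d$ for every $i$. If all instances are accepting, then $d=0$ and all checks pass. If all checks pass, then~\eqref{eq:par} with $v=a_1-a_2$ gives $d=0$, so all instances are accepting. For the last claim, take every $I_i$ to be $P^{\otimes\ell}$, divide by $k\ell$, and let $\ell\to\infty$.
\end{proof}

For comparison, the bound that Christandl et al.~\cite{CFTZ22} obtain by the probabilistic method, for testing whether $k$ elements of an arbitrary finite abelian group sum to zero, has $k-1$ in the denominator in place of $k$.

\begin{thebibliography}{CFTZ22}

\bibitem[AB23]{AB23}
Josh Alman and Jaros{\l}aw B{\l}asiok.
Matrix multiplication and number on the forehead communication.
In \emph{38th Computational Complexity Conference (CCC)}, LIPIcs 264, pages 16:1--16:23, 2023. arXiv:2302.11476.

\bibitem[AK14]{AK14}
Eldar Aharoni and Eyal Kushilevitz.
On the power of multiplexing in number-on-the-forehead protocols.
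arXiv:1402.5311, 2014.

\bibitem[AS20]{AS20}
Noga Alon and Adi Shraibman.
Algorithmic number on the forehead protocols yielding dense Ruzsa--Szemer\'edi graphs and hypergraphs.
arXiv:2001.00387, 2020.

\bibitem[Beh46]{B46}
Felix A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

\bibitem[CFL83]{CFL83}
Ashok K. Chandra, Merrick L. Furst, and Richard J. Lipton.
Multi-party protocols.
In \emph{15th ACM Symposium on Theory of Computing (STOC)}, pages 94--99, 1983.

\bibitem[CFTZ22]{CFTZ22}
Matthias Christandl, Omar Fawzi, Hoang Ta, and Jeroen Zuiddam.
Larger corner-free sets from combinatorial degenerations.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2022. arXiv:2111.08262.

\bibitem[LPS19]{LPS19}
Nati Linial, Toniann Pitassi, and Adi Shraibman.
On the communication complexity of high-dimensional permutations.
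In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2019. arXiv:1706.02207.

\bibitem[LS21]{LS21}
Nati Linial and Adi Shraibman.
Larger corner-free sets from better NOF exactly-$N$ protocols.
\emph{Discrete Analysis}, 2021:19. arXiv:2102.00421.

\bibitem[RS78]{RS78}
Imre Z. Ruzsa and Endre Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Colloquia Mathematica Societatis J\'anos Bolyai 18, pages 939--945, 1978.

\bibitem[Str87]{S87}
Volker Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 375/376:406--443, 1987.

\end{thebibliography}

\end{document}
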